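\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{cite}

\def\pv#1{\ensuremath{{\mathbf{#1}}}}
\def\ov#1{\ensuremath{\overline{#1}}}
\def\barGpi{\ov{\pv G}_{\pi}}
\def\barH{\ov{\pv H}}
\def\CP{CP_{\pi}(T)}
\def\p{\varphi}
\def\pinv{\varphi^{-1}}
\def\pl#1#2{\mathsf{PL}_{#1}(#2)}
\def\KH#1{K_{\pv H}(#1)}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\title{Pointlikes by a One-Sided Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, elementary proof of the Henckell--Rhodes--Steinberg
description of the pointlike sets for semigroups all of whose
subgroups are $\pi$-groups. The witnessing automaton is built by
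induction from two constructions: right multiplication on the maximal
members of an ideal, and a cascade with a reset. The same
constructions give van Gool and Steinberg's extension to an arbitrary
pseudovariety of groups.
\end{abstract}
\maketitle

\section{Introduction}
Henckell~\cite{Henckell} proved that the aperiodic pointlike sets of a
finite semigroup can be computed, and later gave a second
proof~\cite{productexp}. Henckell, Rhodes and Steinberg~\cite{HRS}
extended his theorem to the pseudovariety $\barGpi$ of finite
semigroups all of whose subgroups are $\pi$-groups, where $\pi$ is any
set of primes. Van Gool and Steinberg~\cite{vGSgroups} then replaced
the $\pi$-groups by an arbitrary pseudovariety of groups, a result
reproved by Henckell and Herman~\cite{redux}. The proofs
in~\cite{HRS,vGSgroups,redux} all modify an expansion of a semigroup
of subsets by a blowup operator, and must then analyze the subgroups
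of the result.

For aperiodic semigroups there is also an inductive method, due to
Place and Zeitoun~\cite{PZ} and developed in~\cite{vGSmerge,CvGM}. It
descends, through Wilke~\cite{Wilke}, from the ``$V\cup T$'' proof of
the Krohn--Rhodes theorem~\cite{Arbib}. The shortest algebraic version
we know is that of van Gool and Steinberg~\cite{vGSmerge}, who leave
its extension to $\barGpi$ for future work. Their induction stops when
there is one generator, or when every generator acts surjectively on
\emph{both} sides, in which case the trivial semigroup is a witness.
Their inductive step uses a two-sided semidirect product, the merge
decomposition.

We prove the full theorem of~\cite{HRS} by an induction that looks at
one side only. The new point is that one may stop as soon as each
letter generates the whole semigroup of subsets as a \emph{left}
ideal. The letters then permute the inclusion-maximal members of a
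certain ideal, and maximality alone forbids cycles of prime length
outside $\pi$. With this base case, the inductive step needs only the
classical cascade of two automata from the Krohn--Rhodes argument;
see~\cite{Arbib,DKS}. We use no expansions, blowup operators or
Sch\"utzenberger groups, and no decomposition theorem. When
$\pi=\emptyset$, the proof also dispenses with the merge decomposition
and the separate one-generator case of~\cite{vGSmerge}. The only
outside facts required are the structure of finite cyclic semigroups,
Cauchy's theorem and the Chinese remainder theorem.

Section~\ref{s:pointlikes} states the theorem and proves its easy
half. Section~\ref{s:flows} reduces the other half to the existence of
a flow. The base case of the induction is in Section~\ref{s:maximal},
and the inductive step, which finishes the proof, is in
Section~\ref{s:construction}. The last section is a supplement showing
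that the same two automata work for every pseudovariety of groups.

\section{Pointlikes}\label{s:pointlikes}
Semigroups are non-empty and, unless free, finite. Maps are written on
the right. The large powers of an element $s$ form a cyclic group; its
identity is denoted $s^{\omega}$ and its order is the \emph{period} of
$s$. Fix a semigroup $T$ and a set of primes $\pi$, and let $\pi'$ be
the complementary set of primes. A \emph{$\pi$-group} is a finite
group whose order has all its prime factors in $\pi$.

The subsets of $T$ form a semigroup $P(T)$, whose product preserves
inclusions and distributes over unions. Adjoin a new identity $1$ to
$T$ and put $I=\{1\}$. For a subsemigroup $S$ of $P(T)$, let $S^I$ be
the monoid of sets $S\cup\{I\}$.

A \emph{relational morphism} $\p\colon T\to U$ is a relation with
$t\p\neq\emptyset$ and $(t\p)(t'\p)\subseteq (tt')\p$ for all
$t,t'\in T$. It satisfies $(u\pinv)(v\pinv)\subseteq (uv)\pinv$ for
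all $u,v\in U$.

\begin{Def}[Pointlike set]
Given a pseudovariety $\pv V$, call $X\subseteq T$
\emph{$\pv V$-pointlike} if every relational morphism
$\p\colon T\to U$ with $U\in\pv V$ has a fibre $u\pinv$ containing
$X$. Write $\pl{\pv V}{T}$ for the set of all such $X$.
\end{Def}

Clearly $\pl{\pv V}{T}$ contains the singletons and is closed under
products and subsets. When the subsemigroup generated by $Z\in P(T)$
is a group, we put $Z^{\omega+\ast}=\bigcup_{n\geq 1}Z^n$.

\begin{Def}[$\pi$-closed]
A subsemigroup $S$ of $P(T)$ is \emph{$\pi$-closed} if
$Z^{\omega+\ast}\in S$ for each $Z\in S$ that generates a cyclic
$\pi'$-group. The least $\pi$-closed subsemigroup containing the
singletons is denoted $\CP$.
\end{Def}

The easy half of the theorem is the following observation
from~\cite{HRS}.

\begin{Prop}\label{easy}
The semigroup $\pl{\barGpi}{T}$ is $\pi$-closed.
\end{Prop}
\begin{proof}
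Let $Z$ be pointlike and generate a cyclic $\pi'$-group of order $k$.
Given $\p\colon T\to U$ with $U\in\barGpi$, take $u$ with
$Z\subseteq u\pinv$. The period $d$ of $u$ is prime to $k$. Hence for
each $i\geq 1$ there are arbitrarily large $n$ with
$n\equiv i\pmod k$ and $d\mid n$. For such $n$ we have
$Z^i=Z^n\subseteq u^n\pinv=u^{\omega}\pinv$. Therefore
$Z^{\omega+\ast}\subseteq u^{\omega}\pinv$.
\end{proof}

\begin{Thm}[Henckell--Rhodes--Steinberg~\cite{HRS}]\label{main}
For every set of primes $\pi$ and every finite semigroup $T$, a subset
of $T$ is $\barGpi$-pointlike if and only if it is contained in a
member of $\CP$.
\end{Thm}

Proposition~\ref{easy} gives the ``if'' direction, and the next three
sections prove the converse. When $\pi$ is recursive, one computes
$\CP$ by starting from the singletons and applying the two closure
operations until no new set appears. This gives the following.

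\begin{Cor}
If $\pi$ is recursive, then $\pl{\barGpi}{T}$ is computable from $T$.
\end{Cor}

\section{Flows on $\pi$-automata}\label{s:flows}
An \emph{automaton} over a finite, possibly empty, alphabet $A$ is a
finite set $Q$ with an initial state $q_0$ and a right action
$(q,w)\mapsto q\cdot w$ of $A^*$. Its \emph{transition semigroup}
consists of the maps $Q\to Q$ induced by non-empty words.

\begin{Def}[$\pi$-automaton]
An automaton is a \emph{$\pi$-automaton} if, for all $q\in Q$,
$w\in A^+$ and $p\in\pi'$,
\begin{equation}\label{nocycle}
q\cdot w^p=q\quad\Longrightarrow\quad q\cdot w=q.
\end{equation}
\end{Def}

Our alphabets will be subsets of $P(T)$. We write $[w]$ for the
product in $P(T)$ of the letters of a non-empty word $w$, and reserve
the dot for the action of words on states. The use of flows to bound
pointlikes is taken from~\cite[Proposition~2.5]{vGSgroups}, which
adapts~\cite{lowerbound}.

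\begin{Def}[$\pi$-flow]
Let $S$ be a subsemigroup of $P(T)$ and let $A$ be any subset of $S$,
not necessarily generating it. A \emph{$\pi$-flow} for $(S,A)$ is a
$\pi$-automaton $Q$ over $A$ together with a map
$\lambda\colon Q\to S^I$ such that
\begin{equation}\label{flow}
q_0\lambda=I,\qquad (q\lambda)a\subseteq (q\cdot a)\lambda
\quad (q\in Q,\ a\in A).
\end{equation}
\end{Def}

\begin{Prop}\label{reduction}
Let $A$ be the set of singletons of $T$, and let $S$ be a subsemigroup
of $P(T)$ containing $A$. If $(S,A)$ has a $\pi$-flow, then every
$\barGpi$-pointlike subset of $T$ is contained in a member of $S$.
\end{Prop}
\begin{proof}
Let $U$ be the transition semigroup of the flow. Suppose that $g$ lies
in a subgroup of $U$ with identity $e$, and that $g^p=e$ with
$p\in\pi'$. Every state $qe$ is fixed by $g^p$, and hence by $g$. Thus
$g=eg=e$. By Cauchy's theorem, $U\in\barGpi$.

Relate $t\in T$ to the maps induced by the words $w\in A^+$ with
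$[w]=\{t\}$. This is a relational morphism $\p\colon T\to U$.
Iterating \eqref{flow} gives $[w]\subseteq(q_0\cdot w)\lambda$, so
$u\pinv\subseteq(q_0u)\lambda$ for every $u\in U$. As $u\pinv$ is a
non-empty subset of $T$, the set $(q_0u)\lambda$ is not $I$, and so it
belongs to $S$. Every pointlike set lies in some $u\pinv$.
\end{proof}

\section{Maximal elements}\label{s:maximal}
Throughout this section $S$ is a $\pi$-closed subsemigroup of $P(T)$,
and ``maximal'' refers to inclusion. Enlarging a set by multiplying it
by some $y^{\omega+\ast}$ is Henckell's idea of blowing
up~\cite{Henckell,HRS}. We need only the fact that a maximal set
cannot be enlarged.

\begin{Lemma}\label{maximal}
Let $m$ be a maximal member of an ideal $J$ of $S$. If $z\in S$,
$p\in\pi'$ and $mz^p=m$, then $mz=m$.
\end{Lemma}
\begin{proof}
Write the period of $z$ as $p^kd$ with $p\nmid d$. Choose a large
multiple $r$ of $d$ with $r\equiv 1\pmod p$. Then $y=z^r$ generates a
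cyclic group of order dividing $p^k$, so $y^{\omega+\ast}\in S$. Since
$my^p=m$ and $my=mz$, we have
\[m\cup mz\subseteq my^{\omega+\ast}\in J.\]
Maximality forces $my^{\omega+\ast}=m$, so $mz\subseteq m$. Hence
$m=mz^p\subseteq\cdots\subseteq mz\subseteq m$.
\end{proof}

For $a\in S$, let $S^Ia=\{sa\mid s\in S^I\}$ be the left ideal of $S$
generated by $a$.

\begin{Prop}[Base case]\label{base}
If $A\subseteq S$ and $S^Ia=S$ for all $a\in A$, then $(S,A)$ has a
$\pi$-flow.
\end{Prop}
\begin{proof}
Let $S^n$ be the ideal of all products of $n$ members of $S$. Choose
$n\geq 1$ with $S^n=S^{n+1}$ and call this ideal $J$. For $a\in A$,
\[Ja=JS^Ia=JS=J.\]
So right multiplication by $a$ permutes $J$. This permutation
preserves inclusion, and so does its inverse, which is one of its
powers. It therefore permutes the set $M$ of maximal members of $J$.

For $s\in J$ choose $\ov s\in M$ with $s\subseteq\ov s$, and for
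$s\in S\setminus J$ put $\ov s=s$. Define
\[Q=S^I,\qquad q_0=I,\qquad q\cdot a=\ov{qa},\qquad q\lambda=q.\]
Then \eqref{flow} holds, and $m\cdot w=m[w]\in M$ for all $m\in M$ and
$w\in A^+$.

A word $w$ of length at least $n$ sends every state $q$ into $M$.
Otherwise, since $M$ is invariant, no transition along the way would
end in $M$. Each of them would then be an ordinary multiplication with
result outside $J$, contradicting $q[w]\in S^n=J$.

Now suppose that $q\cdot w^p=q$ with $w\in A^+$ and $p\in\pi'$. Then
$q=q\cdot w^{pn}\in M$, and so $q[w]^p=q$. Lemma~\ref{maximal} yields
$q\cdot w=q[w]=q$, which is \eqref{nocycle}.
\end{proof}

\section{Construction of the flow}\label{s:construction}
For the inductive step we cut the input after each occurrence of a
chosen letter $a$. One automaton reads the current block. When $a$
arrives, it passes an upper bound for the product of the block to a
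second automaton, and restarts.

\begin{Prop}[Cascade]\label{cascade}
Let $S$ be a subsemigroup of $P(T)$ and $a\in A\subseteq S$. Put
$B=A\setminus\{a\}$ and $L=S^Ia$. If $(S,B)$ and $(L,L)$ have
$\pi$-flows, then so does $(S,A)$.
\end{Prop}
\begin{proof}
Let $(Q,q_0,\lambda)$ and $(R,r_0,\mu)$ be the respective flows. For
$q\in Q$, the set $\ell_q=(q\lambda)a$ belongs to $L$, and so is a
letter for $R$. Make $R\times Q$ an automaton over $A$, with initial
state $(r_0,q_0)$, by
\[(r,q)\cdot b=(r,\,q\cdot b)\quad(b\in B),\qquad
(r,q)\cdot a=(r\cdot\ell_q,\,q_0).\]
Put $(r,q)\nu=(r\mu)(q\lambda)\in S^I$. Then $(r_0,q_0)\nu=I$ and
\begin{align*}
(r\mu)(q\lambda)b&\subseteq (r\mu)\bigl((q\cdot b)\lambda\bigr)
 =\bigl((r,q)\cdot b\bigr)\nu,\\
(r\mu)(q\lambda)a&=(r\mu)\ell_q\subseteq (r\cdot\ell_q)\mu
 =\bigl((r,q)\cdot a\bigr)\nu.
\end{align*}
Thus $\nu$ satisfies \eqref{flow}.

Suppose that $(r,q)\cdot w^p=(r,q)$ with $w\in A^+$ and $p\in\pi'$. If
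$w\in B^+$, then $w$ fixes $(r,q)$ by \eqref{nocycle} for $Q$.
Otherwise $w$ contains $a$, so the second coordinate after reading $w$
does not depend on the starting state. As $w^p$ fixes $(r,q)$, that
coordinate is $q$. The word $v\in L^+$ passed to $R$ while $w$ is read
from $(r',q)$ does not depend on $r'$, and hence
\[(r',q)\cdot w=(r'\cdot v,\,q)\quad\text{for all }r'\in R.\]
It follows that $r\cdot v^p=r$. By \eqref{nocycle} for $R$ we get
$r\cdot v=r$, so again $w$ fixes $(r,q)$.
\end{proof}

\begin{Thm}\label{existence}
If $S$ is $\pi$-closed and $A\subseteq S$, then $(S,A)$ has a
$\pi$-flow.
\end{Thm}
\begin{proof}
Induct on $(|S|,|A|)$, ordered lexicographically. If $S^Ia=S$ for all
$a\in A$, in particular if $A$ is empty, apply Proposition~\ref{base}.
Otherwise pick $a\in A$ with $L=S^Ia\neq S$. The left ideal $L$ is
$\pi$-closed: if $Z\in L$ generates a cyclic $\pi'$-group, then
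$Z^{\omega+\ast}=Z^{\omega+\ast}Z\in SL\subseteq L$. By induction
$(L,L)$ and $(S,A\setminus\{a\})$ have $\pi$-flows, and
Proposition~\ref{cascade} applies.
\end{proof}

Theorem~\ref{existence} and Proposition~\ref{reduction}, applied to
$S=\CP$, complete the proof of Theorem~\ref{main}.

\section{Arbitrary pseudovarieties of groups}\label{s:groups}
Let $\pv H$ be a pseudovariety of groups, and let $\barH$ consist of
the semigroups whose subgroups lie in $\pv H$. For a finite group $G$,
let $\KH{G}$ be the least normal subgroup with quotient in $\pv H$.
Call a subsemigroup $S$ of $P(T)$ \emph{$\pv H$-closed} if
$\bigcup\KH{G}\in S$ for every subgroup $G$ of $S$.

We use one standard fact. If $\theta$ is a homomorphism from a finite
semigroup $V$ onto a group $G$, then $V$ has a subgroup $G'$ with
$G'\theta=G$, and any such subgroup satisfies
$\KH{G'}\theta=\KH{G}$; see~\cite[Proposition~4.1.44]{qtheor}
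and~\cite[Lemmas~2.2 and~2.3]{vGSgroups}. We call $G'$ a \emph{lift}
of $G$.

\begin{Thm}[cf.\ van Gool--Steinberg~\cite{vGSgroups}]\label{general}
The semigroup $\pl{\barH}{T}$ is $\pv H$-closed. It consists of the
subsets of members of the least $\pv H$-closed subsemigroup of $P(T)$
containing the singletons.
\end{Thm}
\begin{proof}
Let $G$ be a subgroup of $\pl{\barH}{T}$ and let $\p\colon T\to U$ be
a relational morphism with $U\in\barH$. The semigroup
$\{(Z,u)\in G\times U\mid Z\subseteq u\pinv\}$ projects onto $G$; let
$G'$ be a lift. The image of $G'$ in $U$ is a group in $\pv H$, say
with identity $e$. Hence $\KH{G'}\subseteq G\times\{e\}$, and so
$\bigcup\KH{G}\subseteq e\pinv$. This proves the first assertion, and
one inclusion of the second.

For a non-empty set $Y$ of states of an automaton, let $G(Y)$ be the
group of permutations of $Y$ induced by the words $w\in A^*$ with
$Y\cdot w=Y$. We repeat
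Sections~\ref{s:flows}--\ref{s:construction} with $\pv H$-closed
semigroups, replacing \eqref{nocycle} by the requirement that every
$G(Y)$ belong to $\pv H$. The automata and their labels are unchanged.
Four points need checking.

\emph{Proposition~\ref{reduction}.} A subgroup of the transition
semigroup with identity $e$ embeds in $G(Qe)$ by restriction. So the
transition semigroup belongs to $\barH$.

\emph{Proposition~\ref{base}.} If no non-empty word permutes $Y$, then
$G(Y)$ is trivial. Otherwise arbitrarily long words permute $Y$, so
$Y\subseteq M$. The subsemigroup
$\{[w]\mid w\in A^+,\ Y\cdot w=Y\}$ of $S$ then maps onto $G(Y)$ via
right multiplication. Let $G'$ be a lift and put $K=\KH{G'}$. For
$m\in Y$ and $k\in K$, the set $m\bigl(\bigcup K\bigr)\in J$ contains
both of the maximal sets $m$ and $mk$, so they are equal. Thus $K$
acts trivially on $Y$, and $G(Y)\in\pv H$.

\emph{Proposition~\ref{cascade}.} Let $Y\subseteq R\times Q$ have
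projections $Y_R$ and $Y_Q$. Suppose first that all words permuting
$Y$ lie in $B^*$. They fix first coordinates and permute $Y_Q$, so
$G(Y)$ embeds in $G(Y_Q)$. Otherwise some word containing $a$ permutes
$Y$, whence $Y=Y_R\times\{q\}$ for some $q$. Every word permuting $Y$
then acts on it as $(r,q)\mapsto(r\cdot v,q)$ for some $v\in L^*$, so
$G(Y)$ embeds in $G(Y_R)$.

\emph{Theorem~\ref{existence}.} A left ideal $L$ of an $\pv H$-closed
semigroup is $\pv H$-closed. Indeed, if $G$ is a subgroup of $L$ with
identity $e$, then
$\bigcup\KH{G}=\bigl(\bigcup\KH{G}\bigr)e\in L$.
\end{proof}

\begin{Rmk}
The formulation in~\cite{vGSgroups} uses the least $\pv H$-closed
subsemigroup that contains the singletons and is also closed under
subsets. By the first assertion of Theorem~\ref{general} this
semigroup is contained in $\pl{\barH}{T}$, and by the second it
contains $\pl{\barH}{T}$. So that formulation follows as well.
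\end{Rmk}

\end{document}
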